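# Long-distance law for temperature-dependent vibrational heterogeneities in harmonic glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial correlation of the local vibrational energy is derived at large distance $R$ for quantum harmonic glasses that are uniformly stable and have finite-range disorder of arbitrary strength. The result holds in any dimension $d\ge2$ and at any temperature. For random springs and for binary substitutional mixtures the correlation is negative in almost every direction. It decays as $R^{-2d}$ at $T>0$ and as $R^{-2d-1}$ at $T=0$, with an explicit crossover, and the amplitude of the $R^{-2d}$ tail increases strictly with temperature. The pair correlation of soft or hard atoms generically has the same exponents. These heterogeneities therefore have no exponential correlation length, although their integrated correlation is finite.

---

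A glass of uniform density need not vibrate uniformly, and the spatial extent of its soft and hard regions has long been debated. Viliani, Duval and Angelani [1] ranked the atoms of simulated harmonic glasses by their vibrational potential energy, instead of by local force constants [2]. They found that soft atoms group together, as do hard ones, in a way that can depend on temperature. Their estimate of the size of the groups was still growing at about 2000 atoms, and the size was left undetermined.

Later work developed related indicators [3]. Bar-Sinai and Bouchbinder [4] expressed the classical bond energy of unstressed networks through a projector and bounded it by $k_BT/2$. They left open how its spatial distribution depends on dimension and disorder. Zylberg *et al.* [5] added internal stress and anharmonicity and studied the resulting distribution of local energies. For local elastic constants, simulations have reported both negligible [6] and long-range [7] correlations.

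On the analytical side, two defects in an otherwise uniform medium interact through phonons by power laws of the Casimir–Polder type [8]. For random media there are algebraic bounds on disorder covariances of thermal averages [9], moment bounds on the static Green function [10], and its two-scale expansion [11]. The closest exact correlation law known to us is that of Mourrat and Otto [12]. It concerns the static corrector of a scalar network, the analogue of the non-affine displacement.

Here we determine the correlation of the vibrational energy itself, including its amplitude and temperature dependence, without expanding in the disorder. The mechanism is simple. A change of structure near one atom alters that atom's energy. It also scatters long waves like an elastic inclusion, and so alters the energy of a distant atom. The derivation shows that this process gives the whole leading term, and that multiple scattering enters only through a few constant tensors.

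We label the atoms by $x\in\mathbb Z^d$, $d\ge2$, and set $\hbar$, $k_B$ and the atomic mass equal to one. A bond $b=(x,r)$ joins $x$ to $x+r$, where $r$ runs over a finite set containing the $d$ unit vectors. With $(\nabla u)_b=u_{x+r}-u_x$, the dynamical matrix is $H=\nabla^TK\nabla$. The $K_b$ are symmetric $d\times d$ matrices. They need not be positive, so prestress terms are allowed. Distances are in the maximum norm, and $\ell$ bounds the bond lengths. We assume:

(a) Every site carries finitely many real random variables $\alpha_z$, all independent, with the same laws at every site. The matrix $K_{(x,r)}$ is a bounded function, the same for all $x$, of the variables within distance $\ell$ of $x$. The letter $z$ denotes both a variable and its site.

(b) There is $\lambda\in(0,1]$ such that $u\cdot Hu\ge\lambda\|\nabla u\|^2$ for every configuration and every finitely supported $u$.

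For statements about signs we add:

(c) $K_b=k_bK^0_r$, with fixed matrices $K_r^0\ge0$ and scalars $k_b\ge k_->0$. Each $k_{(x,r)}$ is nondecreasing in all variables, and strictly increasing in at least one nonconstant variable at $x$.

All three hold on triangular and fcc lattices with independent central springs of any bounded contrast, a type of model used for the boson peak [13]. They also hold on these lattices for a random binary mixture with $0<k_{AA}<k_{AB}<k_{BB}$.

Denoting the thermal average by $\langle\cdot\rangle$, the energy of atom $x$ is

$$V_x(T)=\tfrac14\sum_{b\ni x}\langle\nabla u_b\cdot K_b\nabla u_b\rangle .$$

Up to a constant factor, this is the quadratic part of the quantity used in Ref. [1]. Let $\mu_T=T\sum_{n\in\mathbb Z}\delta_{2\pi|n|T}$, with $d\mu_0=d\nu/\pi$ on $[0,\infty)$. Since $\coth(\omega/2T)/2\omega=\int d\mu_T(\nu)/(\omega^2+\nu^2)$,

$$V_x=\tfrac12\int d\mu_T(\nu)\,{\rm tr}[K^{(x)}G_\nu],\qquad G_\nu=\nabla(H+\nu^2)^{-1}\nabla^T. \tag{1}$$

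Here $K^{(x)}$ equals $K/2$ on the bonds touching $x$ and zero elsewhere. By (b), $\|G_\nu\|\le C/(1+\nu^2)$, and $G_0$ is the monotone limit as $\nu\downarrow0$. Thus $V_x$ is continuous in $T\ge0$ and uniformly bounded on bounded temperature intervals.

The disorder average is written $\mathbb E$. An imposed displacement gradient $\xi\in\mathbb R^{d\times d}$ produces relaxed bond displacements $(\psi\xi)_b=\xi r+(\nabla\chi\,\xi)_b$, with $\nabla^TK\psi=0$. The field $\nabla\chi$ is stationary, square integrable and of zero mean. As usual [14], $\psi\xi$ is the mean-square limit of $(1-G_\nu K)(\xi r)$ as $\nu\to0$. This construction needs only coercivity on stationary gradients, which follows from (b) by a cutoff. The macroscopic moduli are

$$M=\mathbb E\,\psi^TK^{(0)}\psi .$$

Define $M(k)$ by $a\cdot M(k)a=(a\otimes k)\cdot M(a\otimes k)$. Applying (b) to slowly varying relaxed displacements gives $M(k)\ge\lambda k^2$. The continuum propagator $\Gamma_\nu(x)$ is the kernel with Fourier symbol

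$$\hat\Gamma_\nu(k)\xi=\big[(M(k)+\nu^2)^{-1}\xi k\big]\otimes k .$$

It is symmetric and even, and $\Gamma_\nu(x)=R^{-d}\Gamma_{R\nu}(x/R)$. For $x\neq0$ it is analytic in $x$, jointly continuous in $x$ and $\nu\ge0$, and bounded by $C|x|^{-d}e^{-c\nu|x|}$.

A superscript $z$ means that $\alpha_z$ is replaced by an independent copy $\alpha_z'$. Order the variables lexicographically, and let $\mathcal F_z$ be generated by those up to and including $z$. Put

$$\Delta_zX=\mathbb E[X-X^z|\mathcal F_z],\qquad S_z=\psi^T(K^z-K)\psi^z .$$

For a continuously differentiable function $f$, define

$$P_f=\mathbb E\big[f'(V_0)\,\psi^TK^{(0)}\psi\big],\qquad Q_f=-\sum_z\mathbb E\big[\Delta_zf(V_0)\,S_z\big]. \tag{2}$$

Physically, $S_z$ is the change in volume times modulus, so $Q_f$ is the covariance of $f(V_0)$ with the total modulus.

Our main result is as follows. *Under (a) and (b), the series for $Q_f$ converges absolutely. For $f,g\in C^1$ and $R=|x|\to\infty$,*

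$$\begin{aligned}{\rm Cov}\big(f(V_0),g(V_x)\big)=&-\frac12\int d\mu_T\,{\rm tr}\big[P_g\Gamma_\nu(x)Q_f\Gamma_\nu(x)+P_f\Gamma_\nu(x)Q_g\Gamma_\nu(x)\big]\\&+o\big((T+R^{-1})R^{-2d}\big),\end{aligned} \tag{3}$$

*uniformly in the direction of $x$ and in $0\le T\le T_{\max}$, for any finite $T_{\max}$.*

For $f(V)=V$ we have $P_f=M$, and we write $Q_f=Q(T)$. *If (c) also holds, then*

$$Q(T)\ge cM\quad(T\le T_{\max}),\qquad T_2Q(T_2)-T_1Q(T_1)\ge c_{T_1,T_2}M\quad(T_2>T_1>0), \tag{4}$$

*with positive constants, and $TQ(T)$ has a finite limit as $T\to\infty$. Moreover, there is an open set of directions of full measure such that, on each of its compact subsets and for large $R$,*

$$c\,\frac{T+R^{-1}}{R^{2d}}\le-{\rm Cov}(V_0,V_x)\le C\,\frac{T+R^{-1}}{R^{2d}}. \tag{5}$$

We prove Eq. (3) in five steps, and then Eqs. (4) and (5).

The first step bounds the propagator. Write $Du=(\nabla u,\nu u)$, attaching the bond $(x,r)$ to the site $x$. Until Eq. (3) is proved, $G$ stands for the larger operator $D(H+\nu^2)^{-1}D^T$, whose bond block is $G_\nu$. It inverts the compression of $K\oplus1$ to the closed range of $D$. Hence $\|G\|\le1/\lambda$, including at $\nu=0$.

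If finitely many variables are resampled, so that $\tilde K=K+\delta K$, the resolvent identity gives

$$\tilde G-G=-G\,\delta K\,\tilde G=-G\mathcal TG,\qquad\mathcal T=\delta K-\delta K\,\tilde G\,\delta K,\qquad\tilde\psi=\psi-\tilde G_0\,\delta K\,\psi . \tag{6}$$

The last relation holds for $(1-G_\nu K)(\xi r)$ at $\nu>0$, and passes to the limit because $\delta K$ has finite support. In particular $S_z=\psi^T\mathcal T_z\psi$, with $\mathcal T_z$ taken at $\nu=0$. So $S_z$ is symmetric and changes sign when $\alpha_z$ and $\alpha_z'$ are exchanged.

Let $B_s(x)$ be the cube of radius $s$ about $x$, with $B_s=B_s(0)$ and $N(x)=B_\ell(x)$. Write $\|\cdot\|_B$ for the $\ell^2$ norm on $B$. Call $u$ *free* in $B$ if $(H+\nu^2)u=0$ there. For a field $\theta$ and a finitely supported scalar cutoff $\eta$, expansion of each bond term gives

$$(\eta\theta)\cdot(H+\nu^2)(\eta\theta)=(\eta^2\theta)\cdot(H+\nu^2)\theta+\sum_{b=(x,r)}(\nabla\eta)_b^2\,\theta_x\cdot K_b\theta_{x+r}. \tag{7}$$

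Take $u$ free in $B_{s+t}$, with $t\ge4\ell$, and $\theta=u-a$ with $a$ constant. Then (b) yields

$$\|Du\|^2_{B_s}\le Ct^{-2}\|u-a\|^2_{B_{s+t}\setminus B_s}+C\nu^2|a|^2(s+t)^d. \tag{8}$$

We use this inequality three times. With $a=0$ and $t=s$ it gives

$$\|Du\|^2_{B_s}\le C(1+\nu s)^{-2}\|Du\|^2_{B_{2s}} .$$

With $t=s$ and $a$ the mean of $u$ on the shell, Poincaré's inequality gives $\|Du\|^2_{B_s}\le C\|Du\|^2_{B_{2s}\setminus B_s}$. Each halving of the radius therefore reduces the squared norm by a factor $C/(C+1)$, which is the hole-filling argument [15].

For the third use, we follow the dimension count of Ref. [16]. Let $\mathcal H_s\subset\ell^2(B_s)$ consist of the fields $Du$ with $u$ free in $B_s$. Tile the lattice by cubes of integer side $h\le s/4d$, and require $u$ to have zero mean on each tile meeting $B_s$. These are at most $C(s/h)^d$ linear conditions. Under them, Eq. (8) with $a=0$ and Poincaré's inequality on the tiles give

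$$\|Du\|_{B_t}\le C(h/s)\|Du\|_{B_{t+s/2d}}\qquad(t+s/2d\le s).$$

After $d$ iterations, $\|Du\|_{B_{s/2}}\le C(h/s)^d\|Du\|_{B_s}$. Since $\dim\mathcal H_s\le Cs^d$, the min-max principle shows that restriction from $\mathcal H_s$ to $B_{s/2}$ has singular values

$$\tau_j\le C/j, \tag{9}$$

uniformly in $s$, $\nu$ and the configuration.

Now define

$$m_x(s)=\sup\big\{\|Du\|^2_{N(x)}:\ u\text{ free in }B_s(x),\ \|Du\|_{B_s(x)}\le1\big\}.$$

This quantity depends only on the variables in $B_{s+2\ell}(x)$. Expansion in an orthonormal basis of $\mathcal H_s$ gives $\sum_{x\in B_{s/4}}m_x(2s)\le C\sum_j\tau_j^2\le C$. Stationarity and the first two uses of Eq. (8) then imply, for some $\epsilon>0$ and all large $s$,

$$m_x(s)\le Cs^{-\epsilon},\qquad\mathbb E\,m_x(s)\le Cs^{-d}(1+\nu s)^{-2}. \tag{10}$$

Let $G(x,y)$ be the block of $G$ between $N(x)$ and $N(y)$. If $s+t+4\ell<|x-y|$, then

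$$|G(x,y)|^2\le\lambda^{-2}m_x(s)\,m_y(t). \tag{11}$$

Indeed, a source in $B_t(y)$ produces a displacement that is free in $B_s(x)$, so $\|1_{N(x)}G1_{B_t(y)}\|^2\le m_x(s)/\lambda^2$. Transpose this bound, and use that a source in $N(x)$ produces a displacement free in $B_t(y)$. The two factors in Eq. (11) are independent, whence

$$\mathbb E|G(x,0)|^2\le CR^{-2d}(1+\nu R)^{-2}. \tag{12}$$

The second step is qualitative homogenization. It is classical [14], but we give the argument because (b) is weaker than positivity of each bond. Put $\Psi(\xi,w)=(\psi\xi,w)$. Let $O$ be an open cube or $\mathbb R^d$, let $R\to\infty$ with $R\nu\to\sigma<\infty$, and regard lattice fields as functions of $x/R$. Suppose that

$$(H+\nu^2)u=\nabla^TF_R\ \text{ on }RO,\qquad\|Du\|^2_{RO}=O(R^d),$$

where $F_R$ lives on the unit bonds and tends to $F$ in $L^2(O)$. By compactness, $(u-\bar u)/R\to v$ and $\nu u\to w$ in $L^2_{\rm loc}$ along a subsequence, for suitable constants $\bar u$, with $\partial v,w\in L^2(O)$. We claim that, outside a fixed null set of configurations,

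$${\rm div}(M\partial v-F)=\sigma w,\qquad\partial w=\sigma\,\partial v, \tag{13}$$

and that, when $F_R=0$,

$$Du-\Psi(\partial v,w)\to0\quad\text{in }L^2_{\rm loc}. \tag{14}$$

The second relation in Eq. (13) is immediate. The weak limit $J$ of $\sum_r(K\nabla u)_{(x,r)}\otimes r$ satisfies ${\rm div}(J-F)=\sigma w$. By the ergodic theorem, $\psi$ and $K\psi$ converge weakly to their means, and $\chi/R\to0$ in $L^2_{\rm loc}$ after a constant is subtracted. For a smooth cutoff $\eta$, sum $R^{-d}\sum_b\eta\,\nabla u\cdot K\psi\xi$ by parts in two ways. The equation for $\psi$ gives the limit $\int\eta\,\partial v\cdot M\xi$, and the equation for $u$ gives $\int\eta\,J\cdot\xi$. Thus $J=M\partial v$, which proves Eq. (13).

If $F_R=0$, then $v$ and $w$ are smooth by interior regularity for constant coefficients. Put $\theta=u-\bar u-Rv-\chi\,\partial v$. Then $\theta/R\to0$ and $\nabla\theta=\nabla u-\psi\,\partial v+o(1)$ in $L^2_{\rm loc}$. By Eq. (7) at $\nu=0$,

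$$\lambda\|\nabla(\eta\theta)\|^2\le\nabla(\eta^2\theta)\cdot K(\nabla u-\psi\,\partial v)+o(R^d).$$

The term containing $u$ equals $-\nu^2(\eta^2\theta)\cdot u=o(R^d)$. In the other term, moving $\partial v$ inside the first gradient costs $o(R^d)$, and the remainder vanishes because $\nabla^TK\psi=0$. This proves Eq. (14).

The third step gives the propagator between individual atoms. It is a frequency-dependent lattice version of the expansion in Ref. [11], without a rate. Let $z$ be fixed, $R=|x|\to\infty$, $x/R\to\hat x$ and $R\nu\to\sigma<\infty$. Writing $\psi(x)$ for $\psi$ restricted to $N(x)$, we show that the bond block satisfies

$$R^dG_\nu(x,z)-\psi(x)\Gamma_\sigma(\hat x)\psi(z)^T\to0\quad\text{in probability}, \tag{15}$$

and that $R^{2d}|G(x,z)|^2$ is uniformly integrable.

Set $s=R/10$ and fix $0<\delta<1/8$. Let $\mathcal A_x$ average the unit-bond and $\nu u$ components of $Du$ over $B_{\delta s}(x)$. Define $e_x$ like $m_x(2s)$, but with $\|Du-\Psi\mathcal A_xDu\|^2_{N(x)}$ as the quantity maximized. Consider the map

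$$\Lambda:\ F\in\mathcal H_s\ \mapsto\ \big((F-\Psi\mathcal A_xF)|_{N(x)}\big)_{x\in B_{s/4}} .$$

As before, $\sum_{x\in B_{s/4}}e_x$ is at most the squared Hilbert–Schmidt norm $\|\Lambda\|_{\rm HS}^2$.

The map $\Lambda$ is restriction to $B_{s/2}$ followed by a map $\Lambda'$. By Jensen's inequality, $\|\Lambda'\|^2$ is at most $C$ times the largest mean of $1+|\Psi|^2$ over a cube of radius $2\delta s$ inside $B_s$. The ergodic theorem gives $\limsup\|\Lambda'\|\le C$ almost surely, with $C$ independent of $\delta$.

Next take any $F\in\mathcal H_s$ of norm $s^{d/2}$. Along a subsequence, Eq. (14) gives $F=\Psi(\partial v,w)+o(s^{d/2})$ on $B_{s/2}$. Interior regularity bounds the Lipschitz constant of $(\partial v,w)$ there by a constant depending on $\sigma$. The ergodic theorem also gives $\mathcal A_x\Psi(\partial v,w)=(\partial v,w)(x/s)+O(\delta)+o(1)$, uniformly in $x$. Hence $\limsup\|\Lambda\|\le C\delta$, and by Eq. (9),

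$$\limsup\|\Lambda\|_{\rm HS}^2\le C\sum_j\min(\delta,1/j)^2\le C\delta\quad\text{almost surely}.$$

Moreover $\|\Lambda\|^2_{\rm HS}$ is at most $C_\delta$ times the mean of $1+|\Psi|^2$ over $B_s$, which is uniformly integrable. We may therefore take expectations, and stationarity gives

$$\limsup\ s^d\,\mathbb E\,e_0\le C\delta. \tag{16}$$

Now $s^dm_0(2s)\le2s^de_0+C\delta^{-d}\|\Psi\|^2_{N(0)}$ for every $\delta$. Thus $s^dm_0(2s)$ is uniformly integrable. So is a product of two independent copies, and by Eq. (11) so is $R^{2d}|G(x,z)|^2$.

The proof of Eq. (11) also gives, with $m=m(2s)$,

$$\big|G(x,z)-\Psi(x)\mathcal A_xG\mathcal A_z^T\Psi(z)^T\big|\le C\big(\sqrt{e_xm_z}+\sqrt{m_xe_z}+\sqrt{e_xe_z}\big).$$

For large $R$, the mean of the right side is at most $C\sqrt\delta\,R^{-d}$. On $O=\mathbb R^d$, Eq. (13) has the unique solution $\partial v=\Gamma_\sigma*F$. The bond block of $R^d\mathcal A_xG\mathcal A_z^T$ therefore tends almost surely to $\Gamma_\sigma$ averaged over two cubes of radius $\delta/10$, centered at $\hat x$ and $0$. Letting $\delta\to0$ proves Eq. (15).

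The fourth step shows that variables far from both atoms are negligible. Put $X=f(V_0)$ and $Y=g(V_x)$. We use the martingale decomposition, as was done for the effective conductance in Ref. [17]:

$${\rm Cov}(X,Y)=\sum_zt_z,\qquad t_z=\mathbb E[\Delta_zX\,\Delta_zY]=\mathbb E[\Delta_zX\,(Y-Y^z)].$$

By symmetry it suffices to treat $\rho:=|z|\le|x-z|$. For large $R$, Eqs. (1) and (6) give

$$V_x-V_x^z=\tfrac12\int d\mu_T\,{\rm tr}\big[K^{(x)}G(x,z)\mathcal T_zG(z,x)\big], \tag{17}$$

with $\mathcal T_z$ uniformly bounded. The estimate we need is

$$\mathbb E\big[|\Delta_zX|\,|G(x,z)|^2\big]\le C(1+\rho)^{-d-\epsilon}R^{-2d}(1+\nu R)^{-2}. \tag{18}$$

For bounded $\rho$ it follows from Eq. (12). For large $\rho$, apply Eq. (17) to $V_0$ and use Eqs. (10) and (11). For any large $s\le\rho/4$ this gives

$$|\Delta_zX|\le C\rho^{-\epsilon}Z_s,\qquad Z_s=\mathbb E\Big[\int d\mu_T\,m_0(s)\,\Big|\,\mathcal F_z\Big].$$

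Here $Z_s$ depends only on the variables in $B_{s+2\ell}$, and $\mathbb EZ_s\le Cs^{-d}$.

If $\rho>R/10$, the left side of Eq. (18) is at most

$$C\rho^{-\epsilon}\,\mathbb E\big[Z_{R/40}\,m_x(R/40)\,m_z(\rho/4)\big].$$

The three factors are independent, so Eq. (10) proves the claim.

If $\rho\le R/10$, resample all variables in $B_{3\rho/2}$. Since $G=\tilde G+G\,\delta K\,\tilde G$ with $\delta K$ supported in $B_{2\rho}$,

$$|G(z,x)|^2\le m_z(\rho/4)\,\|1_{B_{2\rho}}G1_{N(x)}\|^2\le Cm_z(\rho/4)\sum_{y\in B_{2\rho}}|\tilde G(y,x)|^2 .$$

The last sum, $m_z(\rho/4)$ and $Z_{\rho/4}$ are independent. Their means are at most $C\rho^dR^{-2d}(1+\nu R)^{-2}$, $C\rho^{-d}$ and $C\rho^{-d}$, respectively. This completes Eq. (18).

The same argument with $\psi=\tilde\psi+G_0\,\delta K\,\tilde\psi$ gives

$$\mathbb E\big[|\Delta_zX|\,|S_z|\big]\le C\|f'\|_\infty(1+\rho)^{-d-\epsilon}, \tag{19}$$

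where the supremum is over a bounded interval containing all values of $V_0$. The series in Eq. (2) therefore converges absolutely.

The fifth step evaluates $t_z$ at fixed $z$. By Eq. (17), $t_z=\frac12\int I(\nu)\,d\mu_T$, where

$$I(\nu)=\mathbb E\Big[\Delta_zX\ \bar g\ {\rm tr}\big[K^{(x)}G(x,z)\mathcal T_zG(z,x)\big]\Big]$$

and $\bar g$ is the mean of $g'$ between $V_x^z$ and $V_x$. Consider any sequence with $R\to\infty$ along which $T$, $x/R$ and $R\nu$ converge to finite limits. Then $\mathcal T_z$ tends to its static value, and $\bar g-g'(V_x)\to0$ in probability. By Eq. (15), $R^{2d}$ times the quantity averaged in $I$ differs from

$$\Delta_zX\ g'(V_x)\,{\rm tr}\big[\psi^TK^{(x)}\psi\ \Gamma_\sigma(\hat x)\,S_z\,\Gamma_\sigma(\hat x)\big]$$

by a term tending to zero in probability. By continuity, $T$ may be replaced here by its limit.

A product measure is mixing under translations. Hence $\Delta_zX\,S_z$ and $g'(V_x)\psi^TK^{(x)}\psi$ converge jointly in law to independent copies. Uniform integrability of $R^{2d}|G(x,z)|^2$ turns this into convergence of expectations. Since the sequence was arbitrary, we have for each finite $L$

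$$I(\nu)={\rm tr}\big[P_g\Gamma_\nu(x)\,\mathbb E(\Delta_zX\,S_z)\,\Gamma_\nu(x)\big]+o(R^{-2d}), \tag{20}$$

uniformly in $\nu\le L/R$, in $T\le T_{\max}$ and in direction. Direct summation gives

$$\mu_T[0,L/R]\le T+\frac LR,\qquad\int\frac{d\mu_T}{(1+\nu R)^2}\le T+\frac1R,\qquad\int_{\nu>L/R}\frac{d\mu_T}{(1+\nu R)^2}\le\frac C{LR}.$$

Together with Eqs. (18) and (19) and the decay of $\Gamma_\nu$, these bounds control all terms with $|z|>L$ or $\nu>L/R$, on both sides of Eq. (20). Their total is at most $C(L^{-\epsilon}+L^{-1})(T+R^{-1})R^{-2d}$. Let $R\to\infty$ and then $L\to\infty$. This gives the first term of Eq. (3). The variables nearer to $x$ give the second, and Eq. (3) is proved.

We now turn to the sign and temperature dependence. Let $U_z=\sum_y(V_y^z-V_y)$ be the change of the total potential energy. The sum converges absolutely, because by Eq. (6) $K^zG_\nu^z-KG_\nu$ has trace norm at most $C/(1+\nu^2)$.

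Interpolate linearly between the two configurations, $H_t=H+t\,\delta H$, which preserves (b). The $t$-derivative of the trace is ${\rm tr}[\delta K(G_\nu-G_\nu KG_\nu)]$, evaluated at $t$. It equals ${\rm tr}[\delta H\,\nu^2(H_t+\nu^2)^{-2}]$ for $\nu>0$ and vanishes for $\nu=0$. Therefore

$$U_z=\int_0^1dt\,{\rm tr}[\delta H\,\Phi_T(H_t)],\qquad T\Phi_T(h)=\sum_{n\ge1}\frac{(2\pi n)^2}{[h/T^2+(2\pi n)^2]^2}, \tag{21}$$

with $\Phi_0(h)=1/(8\sqrt h)$. On the spectrum, $\Phi_T\ge c>0$ for $T\le T_{\max}$. For $h>0$, $T\Phi_T(h)$ increases strictly with $T$ towards $1/24$. By (b), $H_t$ has no zero eigenvector.

Translate each $z$ in Eq. (2) to the origin. Then $Q=\sum'_z\mathbb E[\mathbb E(U_z|\mathcal F_z)S_z]$, where the prime restricts the sum to the variables at the origin. Let $\bar U_z=\mathbb E[U_z|\mathcal F_z,\alpha_z']$. Being an energy difference, it has the form $a(\alpha_z')-a(\alpha_z)$, where $a$ also depends on the earlier variables. Exchanging $\alpha_z$ with $\alpha_z'$ and using the antisymmetry of $S_z$ gives

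$$Q(T)=\tfrac12{\sum_z}'\,\mathbb E[\bar U_zS_z]. \tag{22}$$

Since $24\,TU_z\to{\rm tr}\,\delta H$ boundedly, $TQ(T)$ converges as $T\to\infty$.

Now assume (c). Then $\delta K$ is semidefinite, with the sign of $\alpha_z'-\alpha_z$. If $\delta K\ge0$, Eq. (6) gives

$$\mathcal T_z=\delta K^{1/2}\big(1+\delta K^{1/2}G_0\,\delta K^{1/2}\big)^{-1}\delta K^{1/2}\ge c\,\delta K .$$

If $\delta K\le0$, it gives $-\mathcal T_z\ge|\delta K|$ directly. In both cases

$${\rm sgn}(\alpha_z'-\alpha_z)\,S_z\ge c\,\psi^T|\delta K|\psi .$$

Let $W_z$ be any bounded quantity that has strictly the sign of $\alpha_z'-\alpha_z$ when $\delta K\ne0$, and vanishes otherwise. Then $\sum'_z\mathbb E[\bar W_zS_z]$ is positive semidefinite. Suppose that $\xi$ lies in its kernel. For each $r$, choose the variable in which $k_{(0,r)}$ increases strictly. Given the configuration, $\alpha_z'\ne\alpha_z$ has positive probability, so $K_r^0(\psi\xi)_{(0,r)}=0$ almost surely. Hence $M\xi=0$, and the sum is at least a positive multiple of $M$.

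The choice $W_z={\rm tr}\,\delta H$, together with $\Phi_T\ge c$, gives the first inequality in Eq. (4). The choice $W_z=T_2U_z(T_2)-T_1U_z(T_1)$ gives the second. In particular,

$${\rm tr}[M\Gamma_\nu Q\Gamma_\nu]\ge c\,\|M^{1/2}\Gamma_\nu M^{1/2}\|^2_{\rm HS}. \tag{23}$$

It remains to show that the right side is nonzero at $\nu=0$. By Jensen's inequality and the affine trial field, $\xi\cdot M\xi$ lies between positive multiples of $\sum_r\xi r\cdot K_r^0\xi r$. The range of $M$ thus has a basis of matrices $a_i\otimes r_i$. If there were at most $d$ of them, we could choose nonzero $k\perp r_1$ and nonzero $a$ orthogonal to all $a_i$ with $i\ge2$. Then $M(a\otimes k)=0$, contradicting $M(k)\ge\lambda k^2$. So $M$ has rank greater than $d$.

The symbol $M^{1/2}\hat\Gamma_0(k)M^{1/2}$ projects onto the $d$-dimensional space $M^{1/2}(\mathbb R^d\otimes k)$. These spaces span the range of $M$, so the symbol is not constant. A bounded nonconstant symbol cannot have a kernel supported at the origin. By analyticity, $M^{1/2}\Gamma_0(x)M^{1/2}\ne0$ on an open set of directions of full measure.

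On a compact subset of these directions, continuity bounds Eq. (23) below by $cR^{-2d}$ for $\nu\le c/R$. That interval has $\mu_T$-measure at least $c'(T+R^{-1})$. Equation (3) now gives Eq. (5).

Collecting these results, at fixed $T>0$ the energy correlation is asymptotic to $-T\,{\rm tr}[M\Gamma_0Q\Gamma_0]$. Its amplitude increases strictly with $T$ and saturates. At $T=0$ the correlation is asymptotic to $-\pi^{-1}\int_0^\infty{\rm tr}[M\Gamma_\nu Q\Gamma_\nu]\,d\nu$. In three dimensions these are $R^{-6}$ and $R^{-7}$ laws. Because Eq. (3) is uniform in $T$, it also describes the crossover between them at $R\sim\hbar v_s/k_BT$, where $v_s$ is a sound velocity.

The same law applies to soft and hard atoms. Select each atom independently with probability $f(V_x)$, where $f(V)=1/(1+e^{\gamma(V-V_*)})$. Positive $\gamma$ selects soft atoms and negative $\gamma$ hard ones. The pair correlation $g_f$ of the selected atoms, relative to that of the whole system, is

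$$\frac{g_f(x)}{g_W(x)}=1+\frac{{\rm Cov}(f(V_0),f(V_x))}{[\mathbb Ef(V_0)]^2},$$

so its tail is given by Eq. (3). Assume (c), and fix $T$, $V_*$ and one of the directions above. By Eq. (19), the amplitude of the covariance is a bounded quadratic form in $f\in C^1$, and is therefore real analytic in $\gamma$. Near $\gamma=0$ it equals $\gamma^2/16$ times the nonzero energy amplitude, plus $O(\gamma^4)$. It can thus vanish only for a discrete set of $\gamma$.

We can now address the size of the heterogeneities. Equation (5) excludes an exponential correlation length at every temperature, even though the force constants are independent beyond a fixed distance. On the other hand, Eq. (3) shows that the correlation is absolutely summable under (a) and (b) alone. The martingale decomposition and Eq. (21) give its sum:

$$\sum_x{\rm Cov}(V_0,V_x)=\tfrac12{\sum_z}'\,\mathbb E\,\bar U_z^{\,2}\le\frac C{(1+T)^2}. \tag{24}$$

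The energy of a large region therefore has a finite variance per atom, which vanishes at high temperature.

This is compatible with the growth seen in Ref. [1]. The size was estimated there as the number $N$ of selected atoms at which their short-distance pair correlation equals that of the whole sample. Take a cube of $N_0$ sites in the infinite glass, with $N/N_0\to\varphi={\rm Prob}(V_0\le V_*)>0$. By the ergodic theorem, the $N$ softest atoms and those with $V_x\le V_*$ differ by $o(N_0)$ atoms. The ratio of the two pair correlations then tends to ${\rm Prob}(V_0\le V_*,V_x\le V_*)/\varphi^2$, which depends on $N$ only through $N/N_0$. If this function crosses one, it produces a crossing at $N$ of order $N_0$, whatever the range of the correlations. Growth of this estimate with sample size is therefore not in itself evidence of large heterogeneities.

In conclusion, the long-distance correlation of vibrational energy is given by Eq. (3) at any disorder strength allowed by (a) and (b). Under (c) it is algebraic, negative and strictly dependent on temperature. The derivation does not cover Lennard-Jones samples quenched from the liquid, which have long-range stress correlations [7] and very soft localized modes [5] that these assumptions exclude. For such glasses Eq. (3) provides a test: an asymptotic decay slower than $R^{-2d}$ cannot arise from finite-range, uniformly stable harmonic disorder of the kind treated here.

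---

[1] G. Viliani, E. Duval and L. Angelani, arXiv:cond-mat/0202201 (2002).

[2] T. Kustanovich and Z. Olami, Phys. Rev. B **61**, 4813 (2000).

[3] H. Tong and N. Xu, arXiv:1402.3475 (2014).

[4] Y. Bar-Sinai and E. Bouchbinder, arXiv:1503.02325 (2015).

[5] J. Zylberg, E. Lerner, Y. Bar-Sinai and E. Bouchbinder, Proc. Natl. Acad. Sci. USA **114**, 7289 (2017).

[6] H. Mizuno and S. Mossa, arXiv:1906.08012 (2019).

[7] S. Gelin, H. Tanaka and A. Lemaître, Nature Mater. **15**, 1177 (2016); A. Lemaître, Phys. Rev. E **96**, 052101 (2017).

[8] H. B. G. Casimir and D. Polder, Phys. Rev. **73**, 360 (1948); A. I. Pavlov, J. van den Brink and D. V. Efremov, Phys. Rev. B **100**, 014205 (2019).

[9] C. Cotar and C. Külske, arXiv:1405.1449 (2014).

[10] D. Marahrens and F. Otto, arXiv:1304.4408 (2013); P. Bella and A. Giunti, arXiv:1512.01029 (2015); J. G. Conlon, A. Giunti and F. Otto, arXiv:1602.05625 (2016).

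[11] P. Bella, A. Giunti and F. Otto, arXiv:1504.02487 (2015). This work also uses compactness of families of harmonic functions.

[12] J.-C. Mourrat and F. Otto, Ann. Probab. **44**, 3207 (2016).

[13] W. Schirmacher, G. Diezemann and C. Ganter, Phys. Rev. Lett. **81**, 136 (1998); S. N. Taraskin, Y. L. Loh, G. Natarajan and S. R. Elliott, Phys. Rev. Lett. **86**, 1255 (2001).

[14] R. Künnemann, Commun. Math. Phys. **90**, 27 (1983); V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994). The corrector construction is due to Kozlov and to Papanicolaou and Varadhan, and the test-function argument to Murat and Tartar.

[15] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[16] M. Bebendorf and W. Hackbusch, Numer. Math. **95**, 1 (2003).

[17] M. Biskup, M. Salvi and T. Wolff, Commun. Math. Phys. **328**, 701 (2014).
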